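# Weak factorization commuting with all regular morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramovich and Temkin factored blow-ups of regular quasi-excellent ℚ-schemes into regular blow-ups and blow-downs, functorially for *surjective* regular morphisms. They asked whether surjectivity can be dropped. We show that it can. Our factorization applies to all proper birational maps, involves no choice of an ideal, and preserves a simple normal crossings boundary wherever the map is an isomorphism of pairs. Since it commutes with open immersions, it also gives weak factorization for non-quasi-compact schemes, stacks and analytic spaces.

## 1. Introduction

Except in Corollary C, all schemes are noetherian, quasi-excellent (qe) and over ℚ. We abbreviate "(simple) normal crossings" to (s)nc.

### 1.1. Previous results

Weak factorization for varieties is due to Włodarczyk [W] and Abramovich–Karu–Matsuki–Włodarczyk [AKMW]. The factorization of [AKMW] is functorial for isomorphisms. The strongest functoriality theorem I know of is the following.

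**Theorem AT** ([AT, Theorem 1.3.3(1)]). *Let X be regular, and let I be an ideal with nowhere dense zero set such that X′ = Bl_I X is regular. Let D ⊂ X be an nc divisor whose preimage in X′ is nc, and put U = X∖(D ∪ V(I)). Then X′ → X factors as*

$$X'=V_0\dashrightarrow V_1\dashrightarrow\cdots\dashrightarrow V_l=X,$$

*where the V_i are regular and:*

- *each map or its inverse is the blow-up of a regular centre disjoint from U;*
- *the preimages of D are nc divisors, and the centres have normal crossings with them;*
- *V_i = Bl_{J_i} X for an ideal J_i that is trivial on U.*

*All these data commute with surjective regular morphisms to X.*

In [AT, §1.5] the authors ask whether this holds for all regular morphisms, if factorizations that differ by blow-ups of the unit ideal are identified. Their algorithm makes global choices, so its restriction to an open set can depend on what happens outside that set. They report an argument proposed by Włodarczyk for the toroidal case [AT, Remark 3.1.2].

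Later work extends weak factorization to non-representable maps of stacks [H, BR]. Rydh [R] proved a functorial flatification theorem, which we use. He also announces there a functorial factorization for Deligne–Mumford stacks, citing a 2015 manuscript that I have not seen. I know of no published proof of functoriality for open immersions, even for varieties. In a different direction, strong factorization for smooth projective threefolds was recently announced in [O].

### 1.2. New results

A *boundary* on a regular scheme Y is a finite ordered list B = (B_1, …, B_m) of regular divisors without common components whose union |B| is snc. The *members* B_j may be disconnected, and empty members are ignored. We call (Y,B) a *pair*.

A proper birational map φ: Y ⇢ Y′ has a graph Γ that is proper and birational over Y and Y′. A *regular base change* of φ is a proper birational map Ỹ ⇢ Ỹ′, with regular morphisms Ỹ → Y and Ỹ′ → Y′, whose graph is the pullback of Γ along each of them. For example, if φ is a morphism, every regular morphism to Y′ gives one.

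**Theorem A.** *Let (Y,B) and (Y′,B′) be pairs and φ: Y ⇢ Y′ a proper birational map. Let U be the largest open set on which φ is an isomorphism matching |B| with |B′|. There is a factorization*

$$Y=V_0\dashrightarrow V_1\dashrightarrow\cdots\dashrightarrow V_l=Y'$$

*of φ through regular schemes with snc divisors D_i, where D_0 = |B| and D_l = |B′|, and there are rational "dates" 0 < t_1 < … < t_l < 1, with the following properties.*

1. *One of V_{i−1}, V_i is the blow-up of the other in a nonempty regular centre having snc with the divisor. The divisor upstairs is the preimage of the union of the centre and the divisor downstairs. The direction of this step depends only on the number t_i.*
2. *All centres are disjoint from U, although U may meet the boundary.*
3. *For some i_0, each V_i with i ≤ i_0 is a blow-up of Y, and D_i contains the preimage of |B|. The same holds over (Y′,B′) for i ≥ i_0.*
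4. *The construction depends only on (φ,B,B′) and commutes with **every** regular base change: one pulls back, omits the steps whose centre becomes empty, and keeps the dates.*

**Theorem B.** *In the setting of Theorem AT there is a factorization with all the properties listed there, whose centres lie over V(I) ∪ Sing D, and which commutes with all regular morphisms up to omitting empty blow-ups.*

This answers the question of [AT, §1.5] in characteristic zero. The auxiliary ideals J_i need a comment. A trivial step may carry different ideals at its two ends, so the J_i are not invariants of a factorization modulo trivial steps. Ours commute with surjective regular morphisms, as in Theorem AT, and I do not claim more for them. What commutes with all regular morphisms is the sequence of schemes and centres, together with a presentation of each step by a *sequence* of blow-ups of X.

**Corollary C.** *Let f: X′ → X be a morphism of regular objects of characteristic zero, not necessarily quasi-compact, of one of the following kinds:*

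- *a proper birational morphism of locally noetherian qe schemes;*
- *a morphism of qe Artin stacks, complex manifolds, rigid analytic spaces or qe formal schemes that is, locally on X, a blow-up with nowhere dense centre.*

*Then there is a canonical family (V_t), 0 ≤ t ≤ 1, of regular objects over X, with V_0 = X′ and V_1 = X. Locally on X it is a right-continuous step function of t with finitely many jumps. For every t > 0, one of V_{t−}, V_t is the blow-up of the other in a regular, possibly empty, centre.*

The corresponding results of [AT] require quasi-compactness and a global ideal. Nothing is claimed here about positive characteristic or strong factorization.

### 1.3. Method

We use Theorem AT as a black box and induct on codimension, as Temkin does for desingularization [T1]. If X̃ → X is regular and ξ̃ is a generic point of the fibre over ξ, then Spec O_ξ̃ → Spec O_ξ is regular *and surjective*. So Theorem AT has enough functoriality over local schemes.

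The main obstacle is that Theorem AT may modify the whole boundary, whereas the induction allows modifications only over the closed point. Sections 3 and 4 remove this obstacle, and Section 5 carries out the induction.

Our use of invariance under vector fields is inspired by [AKMW, §4.2]. Separating boundary components by barycentric subdivision is as in [BL] and [AT].

## 2. Conventions and tools

### 2.1. Steps, chains and models

A nowhere dense closed subscheme Z of a pair (Y,B) is *admissible* if, at each of its points, Z and the members through that point are defined by subsets of one regular system of parameters. Equivalently, Z is regular, and the members not containing its germ restrict to a boundary on that germ. Being a boundary and being admissible can be checked after surjective regular base change.

A *step* is the blow-up of an admissible centre. The new boundary consists of the strict transforms of the members, followed by the exceptional divisor. A *chain* is a finite sequence of steps, each traversed up or down, such that the end of one and the beginning of the next are the same scheme with the same |B|. The division of |B| into members may change between steps.

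A *model* of a reduced scheme X is a scheme Y with a *tower* Y → … → X of blow-ups in arbitrary nowhere dense centres. Empty blow-ups are ignored. A *marked model* is a regular model with a boundary. The *join* Y ∨ Y′ of two models is the graph of Y ⇢ Y′. It is a model of Y: successively blow up the pullbacks of the ideals in the tower of Y′.

Throughout the proofs we distinguish two notions:

- a construction is **functorial** if it commutes with all regular morphisms, up to empty blow-ups and empty members;
- it is **canonical** if it commutes with surjective regular morphisms.

Towers and ordered boundaries count as part of the input and output. Blow-ups, joins, strict transforms, reduced structures and closures of locally closed sets are functorial. Regular base change also preserves orders of vanishing along prime divisors.

### 2.2. Results used

Besides Theorem AT we use the following.

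**(R1)** [T2, Theorem 1.1.6]. Let Y be reduced and C_1, …, C_m nowhere dense closed subsets. Let Y° be the locus where Y is regular and the reduced C_j form a boundary. There is a functorial marked model Res(Y; C_1, …, C_m) which over Y° is Y with boundary (C_j). Its boundary contains the preimage of ⋃C_j and lies in the preimage of ⋃C_j ∪ (Y∖Y°). (Temkin takes the C_j locally principal. To reduce to this, first blow up the product of their ideals.)

**(R2)** [T2, Theorem 1.1.9]. Let (Y,B) be a pair and Z a nowhere dense closed subscheme. There is a functorial marked model on which the strict transform of Z is admissible. Its boundary contains the preimage of |B|, and it differs from (Y,B) only over points of Z where Z is not admissible.

The blow-ups in (R1) and (R2) need not be admissible, and we never use them as steps.

**(P)** [BM; K, Chapter 3]. For a pair of finite type over ℚ and a nowhere dense closed subscheme T, there is a sequence of admissible blow-ups, with centres over T, after which the preimage of T is a union of boundary components. It commutes with smooth morphisms up to empty blow-ups.

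**(F)** [R, Theorem A]. For a proper morphism Γ → Y of noetherian schemes there is a sequence of blow-ups of Y, with centres disjoint from the flat locus, that makes the strict transform of Γ flat. It is functorial for flat morphisms.

Theorem B does not depend on (F).

### 2.3. Two lemmas

**Lemma 2.1.** *For a model Y of a regular scheme X there is a canonical ideal J such that Y = Bl_J X and V(J) is the locus over which Y → X is not an isomorphism.*

*Proof.* Let f: Y_1 = Bl_I X → X, and let K be an ideal on Y_1. Let J_n ⊂ O_X consist of the functions whose pullback lies in K·IⁿO_{Y_1}. For large n we have f_*(IⁿO_{Y_1}) = Iⁿ, and K·IⁿO_{Y_1} is generated by its direct image. Hence

$$J_n\mathcal O_{Y_1}=K\cdot I^n\mathcal O_{Y_1}.\tag{1}$$

Take the least n ≥ 1 satisfying (1). It is unchanged by faithfully flat base change, and Bl_K Y_1 = Bl_{IJ_n} X.

Iterating merges the tower into a single ideal. Divide this ideal by its divisorial part. The blow-up is unchanged, and the resulting ideal is trivial wherever it is invertible. ∎

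We call J *the ideal of Y*. If Y dominates a model Y_0, then Y is the blow-up of JO_{Y_0}, so Y is canonically a model of Y_0.

**Lemma 2.2.** *Consider a canonical construction on a class of data stable under regular base change. Apply it to data on a regular scheme V. Let Spec A → V be regular, with A = k[[u_1, …, u_n]], and let δ be a k-derivation of A. Suppose that the pullback of the data to A is given by a list of δ-stable ideals.*

*Then every ideal on V produced by the construction becomes δ-stable on A. Moreover, δ extends to the base change of every model produced, and preserves every ideal produced on that model.*

*Proof.* Let h_0, h_1: A → A[[s]] be the inclusion and exp(sδ). Both are regular, since exp(sδ) extends to an automorphism of A[[s]]. An ideal of A is δ-stable if and only if its extensions under h_0 and h_1 coincide.

We obtain two surjective regular morphisms V ⊔ Spec A[[s]] → V, both equal to the identity on V (compare [AT, Lemma 6.4.6]). They give the same pullback of the data, hence of the output. This proves the first assertion.

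For the second, the ideal I of a model is δ-stable by the first assertion, so δ extends to its blow-up. For an ideal K on the model, J_n is δ-stable too. Equation (1) then shows that K is δ-stable, since I is invertible on the model. ∎

## 3. Principalization along a variety

We need (P) on a qe scheme, but only when T is a variety.

**Lemma 3.1.** *Let (Y,B) be a pair and T ⊂ Y a reduced nowhere dense closed subscheme of finite type over some field. There is a sequence of admissible blow-ups, with centres over T, after which the preimage of T is a union of boundary components. It is canonical among such data.*

*Proof.* **Comparison.** This paragraph is the argument of [AT, Proposition 2.3.9]. Let M be a smooth affine ℚ-scheme with a boundary and a nowhere dense closed subscheme. Let h_1, h_2: P → M be regular morphisms from an affine scheme that give the same pullback of these data. We claim that they give the same pullback of the sequence (P), including its empty steps.

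By Popescu's theorem [Po], h_1 is a limit of smooth affine morphisms P_γ → M. For large γ, h_2 factors through P_γ, and the two pullbacks of the data agree on P_γ. Since h_2 is also a limit of smooth morphisms, the map

$$h_2^*\Omega_{M/\mathbb Q}\otimes\kappa(p)\longrightarrow\Omega_{P/\mathbb Q}\otimes\kappa(p)$$

is injective for every p ∈ P. So the second map P_γ → M is smooth near the image of P. Shrink P_γ accordingly. Applying (P) to the two smooth surjections P_γ ⊔ M → M proves the claim.

**Charts.** Let T be of finite type over k, and let y be a closed point of T. Choose a small affine neighbourhood Spec A of y in Y. Choose u_1, …, u_n ∈ A that form a regular system of parameters at y and include equations of all members meeting Spec A. Let I ⊂ A be the ideal of T, and Â the I-adic completion. Since k is formally smooth over ℚ, the map k → A/I lifts to Â.

The map u: Spec A/I → 𝔸ⁿ_k is unramified at y. After shrinking, it factors as a closed immersion, with ideal 𝔞, into an affine scheme N étale over 𝔸ⁿ_k. By étaleness, O(N) → A/I lifts to a k[u]-homomorphism O(N) → Â.

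This homomorphism induces an isomorphism of the complete local rings at y, because both are regular with residue field κ(y) and parameters u. The isomorphism is compatible with the surjections onto Ô_{T,y}. So 𝔞 generates I/I² at y.

Shrink so that 𝔞 generates I/I² everywhere and Spec A/I is connected. Then the 𝔞-adic completion of O(N) surjects onto Â. This completion is regular with connected spectrum, hence a domain, so it embeds in its complete local ring at y. Therefore it is isomorphic to Â.

The scheme N, with 𝔞 and the boundary defined by the relevant u_i, descends to a finitely generated subfield of k and then spreads out over ℚ. So these data are pulled back along a regular morphism N → M, with M as above. For every p ∈ V(I), the composite

Spec Ô_{Y,p} = Spec Ô_{N,p} → M

is regular and induces the given data.

**Gluing.** Cover T by finitely many such charts, apply (P) to the disjoint union of the schemes M, and pull back to each Spec Â. The centres are closed subschemes of the preimages of V(I). Since A → Â is flat and an isomorphism modulo I, the sequence descends step by step to Spec A.

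By the comparison, these sequences agree on overlaps after base change to every Ô_{Y,p} with p ∈ T. They are trivial off T. So they glue, and the required properties can be checked over the rings Ô_{Y,p}. Omit the empty steps.

Finally, for a regular morphism Ỹ → Y the maps Ô_{Y,p} → Ô_{Ỹ,p̃} are regular by André's theorem [An]. Apply the comparison to the disjoint union of the schemes M chosen for Y and for Ỹ. This proves both independence of the choices and canonicity. ∎

## 4. Factorization relative to a horizontal boundary

Let X be a pair whose members are divided into *horizontal* ones H_1, …, H_r and *vertical* ones. Let E be the union of the vertical members, and put U = X∖E.

A marked model Y of X is *good* if it is an isomorphism over U and its boundary consists of the closures of the H_j ∩ U together with vertical members whose union is Y∖U. A *good chain* is a chain of good models with centres disjoint from U.

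Good models arise from (R1) as follows. Take a model that is an isomorphism over U. Take a list of closed subsets on it that restricts to (H_j) on U and whose union is the preimage of the whole boundary. Apply Res, and split each member into its components that meet U and those that do not. This splitting is understood below.

**Proposition 4.1.** *Every good model Y is joined to X by a canonical good chain.*

The proof is by induction on r and occupies the rest of this section.

### 4.1. The case r = 0

Theorem AT gives a factorization with nc divisors. We must replace it by one whose divisors are canonically divided into regular members.

For a regular scheme V with an nc divisor E_V, let β(V) be the barycentric modification. For j = …, 3, 2 in turn, one blows up the strict transform of the locus where at least j branches of E_V meet. The result has a functorial boundary, consisting of the strict transforms of E_V and of the successive exceptional divisors. If E_V is the support of a boundary, these blow-ups are steps.

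Apply Theorem AT to the ideal of Y and the divisor E, and apply β to every term. It remains to join β(V) to β(V′) when V′ = Bl_Z V and Z ⊂ E_V is regular and has normal crossings with E_V.

Let P be the result of applying Res to β(V) ∨ β(V′) and the preimage of E_V. For Q = β(V) and for Q = β(V′), apply Theorem AT to P → Q with the boundary of Q. Everything obtained is canonical in (V, E_V, Z).

Let R be a term of the factorization of P → Q. Let E_R be the preimage of E_V in R, and let Q_1, …, Q_m be the members of the boundary of Q. Give each component F of E_R the label

$$\lambda(F)=(\operatorname{ord}_FQ_1,\dots,\operatorname{ord}_FQ_m,\operatorname{ord}_FI_Z).$$

**Claim.** *The union of the components with a given label is regular.*

Granting the claim, order these unions lexicographically. They form a canonical boundary on R, and the centres given by Theorem AT are admissible for it. This finishes the case r = 0.

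*Proof of the claim.* Fix p ∈ E_V. Passing to an étale neighbourhood and completing, we may base change to A = k[[x,y,w]], where x, y, w are tuples and E_V = V(x_1⋯x_a). We may assume that either I_Z = (x_1, …, x_c, y), or I_Z = (1) and there are no variables y.

For each variable u, the derivation u∂/∂u preserves the data. By Lemma 2.2 the ideal of R over A is stable under all these derivations. It is therefore generated by monomials: modulo any power of the maximal ideal, the monomials are simultaneous eigenvectors with distinct eigenvalues.

Thus R_A is the pullback, along the regular morphism Spec A → 𝔸ⁿ_k, of the blow-up N of a monomial ideal. The scheme N is regular over the origin. The image of its singular locus in 𝔸ⁿ_k is closed and torus-stable, hence empty. So N is a smooth toric variety, and E_R pulls back to the preimage of a union of toric divisors.

Let F and F′ be distinct components of this preimage through one point. They come from different toric divisors, since the pullback of a single toric divisor is regular. So ord_F and ord_{F′} differ on some variable. We show that equal labels would prevent this.

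A derivation δ preserving the data extends to R_A and preserves the ideal (x_1⋯x_a). In characteristic zero it therefore preserves the ideal of F. Hence ord_F(δh) ≥ ord_F(h) for all h ∈ A, and likewise for F′. Now consider the three kinds of variables.

- Taking δ = ∂/∂w_i gives ord_F w_i = 0.
- Taking δ = z∂/∂y_i, for each generator z of I_Z, gives ord_F y_i = ord_F I_Z.
- At the image in Q_A of the common point, each x_i is a unit times a monomial in the equations of the Q_j.

So if λ(F) = λ(F′), the two valuations agree on all variables, a contradiction. ∎

### 4.2. Lifting a model from a horizontal member

Now let r ≥ 1, and assume the proposition for r − 1. Put H = H_r. With the restrictions of the other members, H is a pair with r − 1 horizontal members. For a good model Y of X, the closure S_Y of H ∩ U, with the restricted boundary, is a good model of H.

**Lemma 4.2.** *Every good model S of H equals S_Y, as a scheme over H, for a canonical good model Y of X.*

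*Proof.* Let K ⊂ O_H be the ideal of S, and let K̃ ⊂ O_X be its preimage. Put Y_0 = Bl_K̃ X. This is an isomorphism over U, and the strict transform of H is S.

For p ∈ H write A = Ô_{X,p} = R[[x]], where R = k[[z]], x defines H, and the other members through p are defined by some of the z_i. Then K̃A = (KR, x). So, after base change to A, a neighbourhood of S in Y_0 is covered by the pullbacks, along the regular map R[x] → A, of the charts

$$\operatorname{Spec}R[K/a][x/a]=\operatorname{Spec}R[K/a]\times\mathbb A^1,\qquad 0\ne a\in KR.\tag{2}$$

The first factors cover S_R, and S is given by x/a = 0. The preimage of E and the strict transforms of the members other than H are pulled back from the first factor. Hence Y_0 is regular along S. At each point of S, the branches of Y_0∖U are transversal to S and correspond bijectively to the components of S∖U through that point.

For a component G of S∖U that is exceptional over H, let F(G) be the unique component of Y_0∖U containing G. We check that F(G) determines G. Use (2) at the image p of the generic point of G. The function a vanishes on G, so x = a·(x/a) vanishes on G × 𝔸¹. Hence the generic point of F(G) also lies over p, and it is the generic point of G_p × 𝔸¹ in the fibre over p. This shows that G ↦ F(G) is injective and compatible with regular base change.

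Consider the following list of closed subsets of Y_0:

- the strict transforms of the members on X;
- for each vertical member on S, the union of the F(G) over its exceptional components G;
- the union of any remaining components of Y_0∖U, which miss S.

By (2) and the injectivity just proved, this list is a boundary at every point of S. It is also a boundary on U. Applying Res gives the required model. ∎

### 4.3. Models with the same horizontal member

**Lemma 4.3.** *Good models Y and Y′ with S_Y = S_{Y′} =: S are joined by a canonical good chain.*

*Proof.* **Making the models isomorphic near S.** Let J and J′ be the ideals of Y and Y′. Let x and t be local equations of H and E on X. Write the pullback of H to Y as S + A_Y, with A_Y effective and vertical, and do the same for Y′.

Choose the least c ≥ 0 such that O(−cE) ⊂ J ∩ J′. Then choose the least N ≥ c such that A_Y and A_{Y′} are bounded by the respective pullbacks of (N − c)E.

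Let Δ be the restriction to S of (the pullback of NE) − A_Y. It is an effective vertical divisor on S. A component G of its support is an admissible centre in Y. Blowing it up leaves S unchanged and replaces Δ by Δ − G.

Repeat until Δ = 0. To make this canonical, at each stage take the first original vertical member on S that contains components of Δ, and blow up all those components at once. We obtain a good chain from Y to a good model Y_N. For s ∈ S, the function x_N = x/t^N is a local equation of S in Y_N, and

$$\mathcal O_{Y_N,s}=\mathcal O_{Y,s}[x_N]_{(\mathfrak m_s,\,x_N)}.\tag{3}$$

Construct Y′_N in the same way. We claim that O_{Y_N,s} = O_{Y′_N,s} for every s ∈ S.

Put O = O_{Y_N,s}. Write x = x_Y α, where x_Y and α are equations of S and A_Y in Y. Then

x_Y = x_N t^N/α ∈ x_N t^c O ⊂ x_N J′O.

Since S ⊂ Y′, the ideal J′O_S is invertible. Choose a ∈ J′ generating it at s. Then J′O_{Y,s} ⊂ (a, x_Y), and hence

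J′O ⊂ aO + x_N J′O.

By Nakayama's lemma, J′O = aO. So Y_N ⇢ Y′ is a morphism at s. It is the identity on S, so O dominates O_{Y′,s}. By (3) for Y′, it dominates O_{Y′_N,s}. The claim follows by symmetry.

Thus Y_N ⇢ Y′_N is an isomorphism between neighbourhoods of S. Apply Res to Y_N ∨ Y′_N and the preimages of the members on Y_N. This gives a good model W such that W → Y_N and W → Y′_N are isomorphisms over neighbourhoods of S.

**Forgetting the last horizontal member.** Regard Y_N as a base with r − 1 horizontal members, by omitting S. By induction, W is joined to Y_N by a canonical chain that is good for this base. We show that it remains good when the preimage of S is added to every boundary.

Let p ∈ S. Write A = Ô_{Y_N,p} = k[[z,v]], where v defines S and the other members through p are defined by some of the z_i. Over A the model W is trivial, so δ = ∂/∂v preserves the input of the induction. By Lemma 2.2, δ extends to V_A for every model V in the chain, and it preserves the ideals of all members and centres.

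Let q ∈ V_A be a point with v(q) = 0. Let 𝔲 be the sum of the ideals of the members through q and, if it passes through q, of the centre under consideration. Then 𝔲 is δ-stable and is generated by part of a regular system of parameters adapted to these subschemes. If v belonged to 𝔲 + 𝔪_q², we would get 1 = δv ∈ 𝔪_q. So v extends this partial system of parameters.

Therefore the preimage of S is a regular divisor with no vertical component, it can be added to the boundary, and the centres remain admissible. The same argument joins W to Y′_N. Concatenating the four chains proves the lemma. ∎

### 4.4. End of the induction

By induction, S_Y is joined to H by a canonical good chain. For each step Bl_Z S → S in it, lift S to a good model Y(S) by Lemma 4.2. The centre Z is admissible in Y(S), and the strict transform of S in Bl_Z Y(S) is Bl_Z S. So every step lifts.

Lemma 4.3 joins the end of each lifted step to the beginning of the next. It also joins the two outer ends to Y and to X. This proves Proposition 4.1. ∎

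## 5. From surjective to arbitrary regular morphisms

### 5.1. The local statement

**Proposition 5.1.** *Let (Y,B) be a pair, and let (W,C) be a marked model of Y such that |C| contains the preimage of |B|. Let T ⊂ Y be reduced, closed, nowhere dense and of finite type over a field. Suppose that (W,|C|) = (Y,|B|) over Y∖T.*

*Then there is a canonical chain from (Y,B) to (W,C) with all centres over T. It consists of marked models of Y whose boundaries contain the preimage of |B|.*

*Proof.* Apply Lemma 3.1 to T in Y and to its reduced preimage in W. We obtain chains to pairs Y_1 and W_1 on which the complement of U = Y∖T is a union of boundary components. Declare these components vertical.

On U, let H_{jk} be the union of the components common to B_j and C_k, and order these sets lexicographically. Their closures refine the horizontal parts of the boundaries of both Y_1 and W_1. Use them as the horizontal members on both.

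Apply Res to Y_1 ∨ W_1, with the closures of the H_{jk} followed by the preimage of T. The result is a good model of both Y_1 and W_1. Apply Proposition 4.1 twice. ∎

### 5.2. Induction on codimension

Fix a regular scheme X and a nowhere dense closed subset D. In this subsection, the boundary of every marked model is required to contain the preimage of D.

A *gap* is an ordered pair of marked models (Y,B), (Y′,B′) of X. Its *support* T ⊂ X is the complement of the largest open set over which (Y,|B|) = (Y′,|B′|). The gap is *trivial* if T is empty.

The support is the image in X of three closed subsets of Y ∨ Y′: the loci where the two projections are not local isomorphisms, and the closure of the symmetric difference of the two pulled-back boundaries. So it is closed and nowhere dense, and it commutes with regular base change, including localization.

**Theorem 5.2.** *The two models of a gap are joined by a functorial chain of marked models with centres over the support. Its steps carry increasing rational dates in (0,1), which are preserved by regular base change. The direction of a step depends only on its date.*

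*Proof.* Say that a gap has *level n* if dim O_{X,x} ≥ n for every x in its support. Every gap has level 1. We shall functorially replace a gap of level n by steps and gaps of level n + 1.

Let T be the support, and put

Ξ = {ξ ∈ T : dim O_{X,ξ} = n}.

This is a finite, possibly empty, set of generic points of T. Write X_ξ = Spec O_{X,ξ}, and use the subscript ξ for base change to X_ξ. Note that T ∩ X_ξ = {ξ}.

**(a) A common model.** Apply Res to Y ∨ Y′, with the following list: the preimages of the members of B, and then the closure of the part of the preimage of |B′| that they do not cover. Call the result W. It agrees with Y and Y′ over X∖T, and its boundary contains the preimages of both boundaries. We treat (Y,W) below. The gap (Y′,W) is treated in the same way and then reversed.

**(b) Local chains.** For ξ ∈ Ξ, base change to X_ξ and delete empty members and empty blow-ups. Only then use Lemma 2.1 to view W_ξ as a model of Y_ξ. Apply Proposition 5.1, taking the reduced closed fibre as the closed subscheme. This gives a chain from Y_ξ to W_ξ with centres over ξ.

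Replace each step by two, one of them empty, so that odd-numbered steps go up and even-numbered steps go down. Extend the chain indefinitely by empty steps on W_ξ. Let L_i^ξ be the lower model of the i-th step, and Z_i^ξ its centre. Let K_i^ξ be the ideal of L_i^ξ as a model of Y_ξ. Its zero set lies over ξ.

**(c) Spreading out the i-th step.** Blow up Y along the schematic closure of ⊔_ξ V(K_i^ξ). The resulting model L is Y over X∖T and is L_i^ξ over each X_ξ. Consider the following list of closed subsets of L:

1. for each j, the closure of the part of B_j over X∖T;
2. for each j, the closure of the union, over ξ ∈ Ξ, of those components of the j-th member on L_i^ξ that lie over ξ;
3. the closure of the part of the preimage of D not yet covered.

Over X∖T this list is B. Over X_ξ, each set in (1) is a disjoint union of boundary components of L_i^ξ, since the components of B_j are disjoint. These sets account for all components not lying over ξ. The sets in (2) account for the others, and (3) is empty there. So over X_ξ the list is a boundary with the same support as that of L_i^ξ.

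Apply Res to this list, and then apply (R2) to the closure of ⋃_ξ Z_i^ξ. Neither operation changes anything over X∖T or over any X_ξ. We obtain a marked model L_i with an admissible centre Z_i over T. Let s_i be the step given by Bl_{Z_i} L_i → L_i, traversed up for odd i and down for even i. It is empty over X∖T and restricts to the i-th local step over each X_ξ.

**(d) New gaps.** For large i, the centre Z_i is empty and L_i is a fixed marked model L_∞. Define:

- g_0, the gap from Y to the beginning of s_1;
- g_i, the gap from the end of s_i to the beginning of s_{i+1};
- g_∞, the gap from L_∞ to W.

Each is trivial over X∖T and over every X_ξ. Its support therefore lies in T∖Ξ, so it has level n + 1. Together with the reversed construction for Y′, we have replaced the original gap by

$$g_0,\ s_1,\ g_1,\ s_2,\ \dots,\ g_\infty,\ g'_\infty,\ \dots,\ s'_2,\ g'_1,\ s'_1,\ g'_0.\tag{4}$$

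Only finitely many entries are nonempty steps or nontrivial gaps.

**(e) Each entry of (4) is functorial.** Let h: X̃ → X be regular. The pulled-back gap has support h⁻¹T. By the dimension formula for flat maps, it has level n, and its set Ξ̃ consists of the generic points of the fibres h⁻¹(ξ), for ξ ∈ Ξ.

Part (a) is functorial. For ξ̃ ∈ Ξ̃ over ξ, the morphism X̃_ξ̃ → X_ξ is regular and surjective, and the preimage of ξ is ξ̃. Part (b) is canonical, so the local chain at ξ̃ is the pullback of the local chain at ξ. This includes the numbering of its steps and members, and the ideals K_i^ξ.

Next consider the closures in (c). Let C be a closed subscheme of a model over X_ξ, supported over ξ. Schematic closure commutes with flat base change, so the closure of C pulls back to the closure of C ×_X X̃.

By flatness, an associated point of C ×_X X̃ is an associated point of a fibre h⁻¹(ξ) ⊗_{κ(ξ)} κ(c), for some c ∈ C. Such a fibre is regular, and it is flat over h⁻¹(ξ). Its associated points are therefore generic and lie over points of Ξ̃. It follows that the closure of C ×_X X̃ equals the closure of ⊔_ξ̃ (C ×_{X_ξ} X̃_ξ̃), where ξ̃ runs over the points of Ξ̃ above ξ.

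So the closures in (c) commute with h. All other operations in (c) and (d) are functorial.

**(f) Termination.** Start with n = 1. Apply the replacement to every nontrivial gap, then repeat with n = 2, and so on. After each round, discarding empty steps and trivial gaps leaves a finite sequence of steps and gaps from Y to Y′. Discarding a trivial gap does not affect functoriality, because replacing it would produce only empty steps and trivial gaps.

Let T_n be the union of the supports before round n. The T_n form a decreasing sequence of closed sets, so they stabilize. Every x ∈ T_n has dim O_{X,x} ≥ n, so the stable value is empty. At that point only steps remain, and they form the required chain.

**(g) Dates.** Fix once and for all disjoint open subintervals of (0,1) with rational endpoints, one for each position in (4) and in the same order. Give the initial gap the interval (0,1). When a gap is replaced, rescale the fixed family into its interval. Each new gap receives the interval of its position, and each step receives the midpoint of the interval of its position as its date.

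A date determines the sequence of positions that produced it, and hence the direction of the step. By (e), regular base change preserves positions, and therefore dates. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** Let Γ be the graph of φ. Apply (F) to Γ → Y and to Γ → Y′, obtaining functorial models Y^♭ of Y and Y′^♭ of Y′. A flat proper birational morphism is an isomorphism, so both models dominate Γ. Both are isomorphisms over U.

Their join over Γ is functorially a model of Y: pull back the tower of Y′^♭ along Y^♭ → Y′. In the same way it is functorially a model of Y′. Apply Res to it, with the list used in part (a) of the proof of Theorem 5.2. We get a pair W that is functorially a marked model of both Y and Y′. It agrees with both pairs over U, and its boundary contains the preimages of |B| and |B′|.

Apply Theorem 5.2 to the gap (Y,W), with base (X,D) = (Y,|B|). Apply it also to the gap (W,Y′), with base (Y′,|B′|). Rescale the dates into (0,½) and (½,1) respectively, and concatenate. Properties (1), (2) and (4) follow from Theorem 5.2. Property (3) follows from the same theorem and Lemma 2.1. ∎

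**Proof of Theorem B.** The barycentric modifications β(X′) and β(X) of §4.1 are functorial marked models of X. The tower of β(X′) begins with the blow-up of I. The two agree outside V(I), so Theorem 5.2 joins them by a functorial chain with centres over V(I). At the two ends, add the blow-ups defining β(X′) and β(X). Their centres lie over V(I) ∪ Sing D.

In every term, the preimage of D is a divisor contained in an nc divisor with which the centres have normal crossings. So it is itself nc, and the centres have normal crossings with it. The steps and their towers commute with all regular morphisms. Lemma 2.1 turns the towers into ideals J_i that are trivial on U and commute with surjective regular morphisms. ∎

**Proof of Corollary C.** For a proper birational morphism of regular noetherian qe schemes, apply Theorem A with empty boundaries. Let V_t be the scheme reached after all steps of date at most t. Let Z_t be the centre of date t, or the empty scheme if there is no such step. By Theorem A(4), for each fixed t, the schemes V_t, V_{t−} and Z_t commute with every regular base change.

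The identifications are unique, because they are birational isomorphisms over the base. So they satisfy the cocycle condition. We can therefore glue over an open cover of a scheme, or descend along a smooth cover of a stack by affine schemes. The direction of the step at t is the same on all charts by Theorem A(1).

In the remaining categories, cover X by affinoid charts over which f is a blow-up. For complex manifolds use closed polydiscs whose interiors cover X, and for formal schemes use affine opens. We use the following facts from [AT, §§6.2–6.4]:

- the ring A of a chart is regular and qe;
- an inclusion of charts induces a regular homomorphism of these rings;
- analytification (or formal completion) is fully faithful on projective A-schemes, commutes with blow-ups, and preserves and reflects their regularity.

So over each chart, f comes from a unique projective birational morphism from a regular scheme to Spec A. By Theorem A(3), the corresponding V_t are projective over A. Their analytifications agree on every smaller chart by Theorem A(4). They glue, together with the centres, as before. ∎
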